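\documentclass[12pt,reqno]{amsart}

\usepackage{latexsym}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\PS}{{\mathcal S}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theo}{{Theorem}}[section]
\newtheorem{cor}[theo]{{Corollary}}
\newtheorem{lem}[theo]{{Lemma}}

\title[components of excursion sets of random holomorphic sections]{number of components of excursion sets of random holomorphic sections on complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $L$ be a positive line bundle over a compact complex manifold $M$ of dimension $m$, and let $n+1=\dim H^0(M,L^N)$. J.~Sun asked for the volume of the set of unit sections whose excursion set at level $u$ has $k$ components. We prove that it is $(1-\kappa_ku^2)^{n+o(n)}$ if $\kappa_ku^2<1$, and that the set is empty for large $N$ if $\kappa_ku^2>1$, where $\kappa_k$ depends only on $k$ and $m$. The constants $\kappa_k$ stay bounded as $k$ grows. For $m\geq2$ they equal $2$ for all large $k$, and on Riemann surfaces $e-\kappa_k=e^{O(\sqrt k)}16^k/k!$. We also find the exponent of the volume for levels tending to $0$, down to the scale of the typical supremum.
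\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $m$, and let $L\rightarrow M$ be a holomorphic line bundle with a smooth metric $h$ of positive curvature. The metric and the volume form $\omega^m/m!$, where $\omega=\frac i2\Theta_h$, make $H^0(M,L^N)$ a Hilbert space. Its dimension $n+1$ is of order $N^m$. We write $S_L^N$ for its unit sphere and $\nu_N$ for the uniform probability measure on $S_L^N$. With $\Pi_N$ the Szeg\"o kernel, put
$$F_s(z)=\frac{|s(z)|_h}{\sqrt{\Pi_N(z,z)}},$$
so that $F_s\leq\|s\|$. We write $b_0$ for the number of connected components, and study the volume
$$V_N(k,u)=\nu_N\big\{s\in S_L^N:\ b_0(\{F_s>u\})=k\big\}.$$

Sun \cite{sun} proved that the critical radius of the Kodaira embedding is bounded below independently of $N$. Hence for $u$ close to $1$ the excursion set $\{F_s>u\}$ is empty or contractible, and he computed $V_N(1,u)$ in that range by the tube formula. He then asked what happens beyond the critical radius: at which levels can there be two components, and what is $V_N(k,u)$? We answer the first question, and we answer the second on the exponential scale, for all $k$ and in all dimensions.

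The answers involve the Fock space $\F$ of entire functions on $\C^m$ with
$$\|f\|^2=\pi^{-m}\int_{\C^m}|f|^2e^{-|z|^2}<\infty.$$
For $f\in\F$ and $k\geq1$ we put
$$\psi_f=\log|f|^2-|z|^2,\qquad \Omega_f=\{\psi_f>0\},\qquad \kappa_k=\inf\{\|f\|^2:\ b_0(\Omega_f)\geq k\}.$$
A sum of $k$ distant peaks shows that $\kappa_k\leq k$. Our first theorem says that this is far from the truth.

\begin{theo}\label{theo:constants}
In every dimension $\kappa_1=1$, $\kappa_2=3/2$ and $\kappa_3\leq15/8$. Moreover:
\begin{enumerate}
\item[(a)] If $m=1$, then $\kappa_k<e$ for all $k$, and as $k\rightarrow\infty$
$$e-\kappa_k=\frac{16^k}{k!}\,e^{O(\sqrt k)}.$$
\item[(b)] If $m\geq2$, there is an integer $K=K(m)$ such that $\kappa_k=2$ for all $k>K$.
\end{enumerate}
\end{theo}

Our second theorem says that these constants govern every $(M,L,h)$.

\begin{theo}\label{theo:volume}
Fix $k\geq1$ and $0<u<1$. If $\kappa_ku^2>1$, then for large $N$ the set $\{F_s>u\}$ has fewer than $k$ components for every $s\in S_L^N$. If $\kappa_ku^2<1$, then
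$$\lim_{N\rightarrow\infty}\frac1n\log V_N(k,u)=\log(1-\kappa_ku^2).$$
\end{theo}

Thus the threshold for two components is $u=\sqrt{2/3}$. There is also a second threshold, below which the number of components has no bound at all.

\begin{cor}
Let $m\geq2$. If $u>1/\sqrt2$ and $N$ is large, every excursion set at level $u$ has at most $K$ components. If $u<1/\sqrt2$, then for every $k>K$
$$V_N(k,u)=(1-2u^2)^{n+o(n)}.$$
\end{cor}

On a Riemann surface the second threshold is $u=e^{-1/2}$. At the level $u^{-2}=e-\epsilon$, the largest number of components for large $N$ is asymptotic to $\log(1/\epsilon)/\log\log(1/\epsilon)$ as $\epsilon\rightarrow0$.

Sun also noted that his levels lie far above the typical supremum of $F_s$, which was bounded by Shiffman and Zelditch \cite{szlevy}. By Feng and Zelditch \cite{fz}, the typical supremum is the level with $nu^2\sim\log n$. Our method works down to this scale.

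\begin{theo}\label{theo:low}
Fix $k\geq1$. Suppose that $u_N\rightarrow0$ and $nu_N^2/\log n\rightarrow\beta\in(1,\infty]$. Then
$$\lim_{N\rightarrow\infty}\frac{\log V_N(k,u_N)}{nu_N^2}=-\min_{k_1+\cdots+k_r=k}\ \sum_{i=1}^r\Big(\kappa_{k_i}-\frac1\beta\Big),$$
where the minimum is over all partitions of $k$ into positive integers.
\end{theo}

A partition records how the components are grouped into clusters. For $k=2$, two distant peaks give the minimum when $\beta<2$, and one split peak gives it when $\beta>2$. For $m\geq2$, $\beta<\infty$ and every sufficiently large $k$ we get $V_N(k,u_N)=n^{1-2\beta+o(1)}$, whereas independent peaks would give $n^{-k(\beta-1)+o(1)}$.

\smallskip

The critical radius also governs the Euler characteristic method for Gaussian fields \cite{tta}, where the analogue of $\kappa_2$ is the exponent of the error term. Sun's approach was carried over to random waves in \cite{fya}, and the mean number of components of a high Gaussian excursion set was found by Gayet \cite{ga}. Adler, Moldavskaya and Samorodnitsky \cite{ams} and Adler and Samorodnitsky \cite{as} expressed the cost of long paths and of holes in such sets as a minimal norm in the reproducing kernel Hilbert space. Our $\kappa_k$ is a minimal norm of the same kind. The difficulty here is that the number of components is not upper semicontinuous. The cheapest components are arbitrarily small, so they are sensitive to the smooth, non-holomorphic difference between $(L^N,h^N)$ and the flat model. We overcome this by classifying the functions of small norm whose critical points can produce unboundedly many components.

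We do not find closed forms for the intermediate constants, such as $\kappa_3$, and the proof gives no value for $K$. The factors of size $e^{o(n)}$ in theorem \ref{theo:volume} and the borderline levels $\kappa_ku^2=1$ also remain open.

\smallskip

Section \ref{sec:szego} collects what we need about the Szeg\"o kernel and the Fock space. In section \ref{sec:number} we prove theorems \ref{theo:volume} and \ref{theo:low}, assuming the classification just mentioned. In section \ref{sec:levels} we prove the classification and theorem \ref{theo:constants}, first for Riemann surfaces and then in higher dimension.

\section{Szeg\"o Kernel}\label{sec:szego}

At each $x\in M$ choose holomorphic coordinates $w$ centered at $x$ and a holomorphic frame $e_L$ with $|e_L|_h^2=e^{-|w|^2+O(|w|^3)}$. We take these from finitely many smooth compact families. For a section $s=\sigma e_L^N$ put
$$\RR_xs(z)=(\pi/N)^{m/2}\sigma(z/\sqrt N).$$
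Let $s_0,\dots,s_n$ be an orthonormal basis. In the next theorem, (i) follows from the diagonal expansion of \cite{ca,z}, (ii) is the scaling limit of \cite{bsz,sz2}, and (iii) follows from the off-diagonal estimates in \cite[\S2]{szvar}.

\begin{theo}\label{theo:kernel}
As $N\rightarrow\infty$, uniformly in $x,y\in M$:
\begin{enumerate}
\item[(i)] $F_s(x+z/\sqrt N)^2=|\RR_xs(z)|^2e^{-\phi_{N,x}(z)}$, where $\phi_{N,x}$ is independent of $s$ and tends to $|z|^2$ in $C^\infty_{loc}(\C^m)$;
\item[(ii)] $\sum_j\RR_xs_j(z)\overline{\RR_xs_j(w)}\rightarrow e^{z\cdot\bar w}$ locally uniformly;
\item[(iii)] $N^{-m}|\Pi_N(x,y)|\rightarrow0$ if $\sqrt N\,d(x,y)\rightarrow\infty$.
\end{enumerate}
\end{theo}

The inner product of $\F$ is $\langle\sum a_\alpha z^\alpha,\sum b_\alpha z^\alpha\rangle=\sum\alpha!\,a_\alpha\bar b_\alpha$. This formula also pairs a holomorphic germ with a polynomial. For a polynomial $P$ we may therefore define a section $\PS_xP$ by requiring
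$$\langle s,\PS_xP\rangle=\langle\RR_xs,P\rangle\qquad\text{for all }s\in H^0(M,L^N).$$
Taking Taylor coefficients in theorem \ref{theo:kernel} by Cauchy's formula gives the following.

\begin{cor}\label{cor:peak}
For fixed polynomials $P,Q$ we have $\RR_x\PS_xP\rightarrow P$ locally uniformly, and $\langle\PS_xP,\PS_xQ\rangle\rightarrow\langle P,Q\rangle$. If $\sqrt N\,d(x,y)\rightarrow\infty$, then $\RR_y\PS_xP\rightarrow0$ locally uniformly, and $\langle\PS_xP,\PS_yQ\rangle\rightarrow0$.
\end{cor}

We turn to the model space, whose reproducing kernel is $e^{z\cdot\bar w}$. For $f\in\F$ the function $|f|e^{-|z|^2/2}$ is at most $\|f\|$ and tends to $0$ at infinity. In particular $\kappa_1=1$. Weak convergence in $\F$ implies local uniform convergence. If $\limsup\|f_j-f\|<1$, the sets $\{\psi_{f_j}\geq0\}$ are uniformly bounded for large $j$. If $f_j\rightarrow f$ in norm, they eventually lie in any given neighborhood of $\{\psi_f\geq0\}$.

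The unitary operators $T_af(z)=f(z-a)e^{z\cdot\bar a-|a|^2/2}$ translate $\psi_f$. We call two functions \emph{equivalent} if they differ by some $T_a$, a unitary change of variables and a constant factor of modulus $1$.

\begin{lem}\label{lem:hessian}
At a critical point $a$ of $\psi_f$, the real Hessian has eigenvalues $-2\pm2\sigma_i$, with $\sigma_1,\dots,\sigma_m\geq0$, and
$$\|f\|^2\geq e^{\psi_f(a)}\Big(1+\frac12\sum\sigma_i^2\Big).$$
If equality holds, $f$ is equivalent to a multiple of $1+\frac12\sum\sigma_iz_i^2$.
\end{lem}
\begin{proof}
Translate $a$ to $0$, so that $df(0)=0$. Takagi's factorization of a symmetric matrix gives unitary coordinates in which $f=f(0)(1+\frac12\sum\sigma_iz_i^2+O(|z|^3))$. The assertions follow, since monomials are orthogonal.
\end{proof}

Finally we describe a reduction that will be used several times. Let $a$ be a critical point of a smooth function $\psi$ with $\psi(a)=0$. Let $(t,y)\in\R^p\times\R^{2m-p}$ be Euclidean coordinates centered at $a$ such that $D_y^2\psi(a)<0$. Choose first $\rho$ and then $r$ so small that on the \emph{box} $Q_a=\{|t|\leq r,\ |y|\leq\rho\}$ we have
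$$D_y^2\psi<0,\qquad \max_{|y|=\rho}\psi<\min_{y=0}\psi.$$
A smooth function $\tilde\psi$ that is $C^2$ close to $\psi$ is negative on $|y|=\rho$, and has a unique maximum point $y(t)$ on each slice, lying in its interior. We call the graph of $y(t)$ the \emph{ridge}, and $\tilde g(t)=\tilde\psi(t,y(t))$ the \emph{ridge function}. By the implicit function theorem they depend smoothly on $\tilde\psi$, and they are analytic when $\tilde\psi$ is. The critical points of $\tilde\psi$ in $Q_a$ correspond to those of $\tilde g$. Each slice of $\{\tilde\psi>0\}\cap Q_a$ is convex, so the components of this set correspond to those of $\{\tilde g>0\}$.

\section{Number of Components}\label{sec:number}

For $f\in\F$ let $Z_f$ be the compact set of critical points of $\psi_f$ with critical value $0$. We call $f$ \emph{tame} if $Z_f$ is finite and the Hessian of $\psi_f$ has at most one nonnegative eigenvalue at each point of $Z_f$. Put
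$$f_*=\sqrt e\,z\quad(m=1),\qquad f_*=1+\tfrac12(z_1^2+z_2^2)\quad(m\geq2),$$
and let $\kappa_*=\|f_*\|^2$, which is $e$ or $2$ respectively. The following classification will be proved in section \ref{sec:levels}.

\begin{theo}\label{theo:tame}
We have $\kappa_k\leq\kappa_*$ for all $k$. If $\|f\|^2\leq\kappa_*$, then $f$ is tame or equivalent to $f_*$.
\end{theo}

Near a tame function, holomorphic perturbations create as many components as smooth perturbations can. The reason is that they give a versal unfolding, in the sense of \cite{agv}, of all the points of $Z_f$ at once. We give a direct proof.

\begin{lem}\label{lem:count}
For every tame $f$ there is an integer $B(f)$ with the following properties.
\begin{enumerate}
\item[(a)] Let $G_j$ be smooth functions, defined on balls exhausting $\C^m$, with $G_j\rightarrow|f|^2e^{-|z|^2}$ in $C^\infty_{loc}$. For any fixed ball and large $j$, at most $B(f)$ components of $\{G_j>1\}$ are contained in that ball.
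\item[(b)] $f$ is a norm limit of functions $\tilde f\in\F$ with $b_0(\Omega_{\tilde f})\geq B(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take disjoint boxes $Q_a$, $a\in Z_f$, with $p=1$. The ridge function $g_a$ is analytic, and it is not identically zero because $Z_f$ is finite. So $g_a(t)=c_at^{d_a}+O(t^{d_a+1})$ with $c_a\neq0$ and $d_a\geq2$. Shrink $r$ so that the derivative of order $d_a$ has no zero on $[-r,r]$. Then $g_a$ and $g_a'$ vanish only at $0$. Let $\epsilon_a\in\{0,1,2\}$ be the number of endpoints $\pm r$ at which $g_a>0$. The number $\ell_a=(d_a-\epsilon_a)/2$ is a nonnegative integer.

A function $\tilde g$ close to $g_a$ in $C^{d_a}$ has the same signs at $\pm r$. By Rolle's theorem it has at most $d_a$ zeros, counted with multiplicity. Hence at most $\ell_a$ components of $\{\tilde g>0\}$ contain no endpoint, and exactly $\ell_a$ do so if $\tilde g$ has $d_a$ simple zeros.

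The critical points of $\psi_f$ in $\Omega_f$ lie outside the boxes, so they form a compact subset of $\Omega_f$. Every component of $\Omega_f$ contains one of them. There are therefore finitely many components $\Omega^1,\dots,\Omega^b$. We define
$$B(f)=b+\sum_a\ell_a.$$

(a) Choose compact connected sets $K_i\subset\Omega^i$ whose interiors contain all the critical points in $\Omega^i$ and all the ends of ridges in $\Omega^i$. For large $j$ we have $G_j>1$ on each $K_i$, and every critical point of $G_j$ in the fixed ball with $G_j>1$ lies in some $K_i$ or some $Q_a$. A component contained in the ball contains such a point. If it contains no $K_i$, then it meets a box, and there it corresponds to an interval that contains no endpoint. This gives at most $b+\sum\ell_a$ components.

(b) Perturb $f$ to $f+P$, with $P$ a polynomial. The first variation of $g_a(t)$ is $2\Re(P/f)(\gamma_a(t))$, where $\gamma_a$ parametrizes the ridge. There is a complex affine function $l$ with $l(\gamma_a(t))=t+O(t^2)$, and the real parts of its powers span all jets in $t$. Also, finite jets of $P/f$ can be prescribed simultaneously at the points of $Z_f$. So, on polynomials of some bounded degree, the map sending $P$ to the collection of $(d_a-1)$-jets at $0$ of the ridge functions is a submersion at $P=0$.

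For small $\delta>0$ we can therefore choose $P_\delta\rightarrow0$ for which these jets are $c_a\prod_{i=1}^{d_a}(t-i\delta)-c_at^{d_a}$. The ridge functions $\tilde g_a$ of $\tilde f=f+P_\delta$ satisfy
$$\delta^{-d_a}\tilde g_a(\delta t)\rightarrow c_a\prod_{i=1}^{d_a}(t-i),$$
so they have $d_a$ simple zeros near $0$. Thus $\Omega_{\tilde f}$ has $\ell_a$ components inside each $Q_a$.

It remains to see that the $\Omega^i$ have not been joined. Let $Q'$ be the union of the smaller boxes $\{|t|<r/2,\ |y|<\rho\}$. Outside $Q'$ the value $0$ is regular for $\psi_f$, so the compact sets $\overline{\Omega^i}\setminus Q'$ are disjoint and cover $\{\psi_f\geq0\}\setminus Q'$. Give them disjoint open neighborhoods $U_i$. For small $\delta$ we have $\Omega_{\tilde f}\setminus Q'\subset\bigcup U_i$. A polygonal path in $\Omega_{\tilde f}$ that enters a smaller box can leave it only through the same face $t=\pm r/2$, because $\tilde g_a$ has a zero between the faces. By convexity this detour can be replaced by a segment in that face. Hence maximum points of $\psi_f$ in $\Omega^1,\dots,\Omega^b$ lie in $b$ further, distinct components of $\Omega_{\tilde f}$.
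\end{proof}

For example, let $f=1+z_1^2/2$ or $f=1+z_1^2/2+z_1^4/8$. Then $\psi_f<0$ except at $0$, the ridge is the real $z_1$-axis, and $d_0=4$ or $6$. So $B(f)=2$ or $3$, and
\begin{equation}\label{eqn:small}
\kappa_2\leq3/2,\qquad\kappa_3\leq15/8.
\end{equation}

\begin{cor}\label{cor:semi}
Let $f$ be entire, possibly of infinite norm, and let $G_j\rightarrow|f|^2e^{-|z|^2}$ in $C^\infty_{loc}$. If each $\{G_j>1\}$ has at least $k$ components contained in a fixed ball, then $\|f\|^2\geq\kappa_k$.
\end{cor}
\begin{proof}
If $\|f\|^2\geq\kappa_*$, use $\kappa_k\leq\kappa_*$. Otherwise $f$ is tame by theorem \ref{theo:tame}. Then lemma \ref{lem:count}(a) gives $B(f)\geq k$, and (b) gives $\kappa_k\leq\|f\|^2$.
\end{proof}

We also need stable examples. We call $f$ \emph{regular} if $Z_f$ is empty. In that case the number of components of $\{|f|^2e^{-|z|^2}>1\}$ in a large ball is unchanged by $C^1$ small perturbations.

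\begin{lem}\label{lem:regular}
For every $\epsilon>0$ there is a regular polynomial $P$ with $b_0(\Omega_P)=k$ and $\|P\|^2<\kappa_k+\epsilon$. Also $\kappa_{k+l}\leq\kappa_k+\kappa_l$.
\end{lem}
\begin{proof}
Take $f$ with $b_0(\Omega_f)\geq k$ and $\|f\|^2<\kappa_k+\epsilon$. For $c<1$ close to $1$, the subset $\Omega_{cf}$ meets $k$ components of $\Omega_f$. By Sard's theorem we can make $cf$ regular, and then we can replace it by a nearby polynomial $P_0$. Multiplying by $e^{b\cdot z}$ adds the linear function $2\Re(b\cdot z)$ to $\psi_{P_0}$. For a suitable small $b$, the critical points with nonnegative values are then nondegenerate and have distinct values. Now multiply by a constant decreasing from $1$ to $0$. The number of components changes by at most one at each critical value and ends at $0$, so it equals $k$ for some regular multiple. Approximate this multiple by a polynomial.

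For the last assertion, take such polynomials $P,Q$ for $k,l$. As $|a|\rightarrow\infty$ we have $\|P+T_aQ\|^2\rightarrow\|P\|^2+\|Q\|^2$, and the excursion set of $P+T_aQ$ has $k$ components near $0$ and $l$ components near $a$.
\end{proof}

We now return to $M$. If $x$ is a maximum point of $F_s$, then $|\RR_xs|\leq C\max F_s$ on the unit ball. By Cauchy's estimate, for each $\eta\in(0,1)$ there is $c_\eta\in(0,1)$ such that $F_s\geq(1-\eta)\max F_s$ within distance $c_\eta/\sqrt N$ of $x$. Let $\NN_\eta$ be a $c_\eta/\sqrt N$-dense set with at most $C_\eta n$ points. If $s$ is uniform in $S_L^N$, or in the unit sphere of a hyperplane, then $F_s(x)>t$ has probability at most $e^{-(n-1)t^2}$. Hence in both cases
\begin{equation}\label{eqn:sup}
\operatorname{Prob}\{\max F_s>t\}\leq C_\eta\,n\,e^{-(n-1)(1-\eta)^2t^2}.
\end{equation}
If $W$ is a subspace of dimension at most $d$, the beta distribution gives, for $0<t<1$,
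\begin{equation}\label{eqn:beta}
\nu_N\{\|\pr_Ws\|^2\geq t\}\leq\sum_{i<d}\binom nit^i(1-t)^{n-i}\leq(1+nt)^d(1-t)^{n-d}.
\end{equation}

For $\mathbf x=(x_1,\dots,x_r)$ let $W(\mathbf x,D)$ be the span of the sections $\PS_{x_i}P$ with $\deg P\leq D$.

\begin{lem}\label{lem:projection}
Given $k$, $A$ and $\epsilon>0$, there is $D$ such that the following holds for all $N\geq D$. If $s\in H^0(M,L^N)$ satisfies $\max F_s\leq A$ and $b_0(\{F_s>1\})\geq k$, then there are a partition $k=k_1+\cdots+k_r$ and $\mathbf x\in(\NN_{1/2})^r$ with
$$\|\pr_{W(\mathbf x,D)}s\|^2\geq\sum_i\kappa_{k_i}-\epsilon.$$
\end{lem}
\begin{proof}
Suppose there is a sequence of counterexamples $s$ with $D\rightarrow\infty$. Let $r\leq k$ be maximal such that, along a subsequence, the sets $\{F_s>1\}$ contain $r$ points with $\sqrt N\,d(x_i,x_j)\rightarrow\infty$ for $i\neq j$. Move each $x_i$ to a nearest point of $\NN_{1/2}$. By Montel's theorem we may assume that $\RR_{x_i}s$ converges locally uniformly to an entire function $f_i$.

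If $r=k$, put $k_i=1$. Since $|f_i|^2e^{-|z|^2}\geq1$ somewhere, $\|f_i\|^2\geq\kappa_1$. If $r<k$, then by maximality the excursion sets lie in the balls of radius $R/\sqrt N$ about the $x_i$, for some fixed $R$. Along a subsequence the $i$th ball contains at least $k_i\geq1$ components, where $\sum k_i=k$. Theorem \ref{theo:kernel}(i) and corollary \ref{cor:semi} give $\|f_i\|^2\geq\kappa_{k_i}$.

In either case, choose a Taylor polynomial $P_i$ of $f_i$ with $\|P_i\|^2>\kappa_{k_i}-\epsilon/k$, and put $v=\sum\PS_{x_i}P_i$. By the definition of $\PS_x$ and corollary \ref{cor:peak}, both $\langle s,v\rangle$ and $\|v\|^2$ tend to $\sum\|P_i\|^2$. Since $v\in W(\mathbf x,D)$ for large $D$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of theorems \ref{theo:volume} and \ref{theo:low}]
\emph{Upper bounds.} Apply lemma \ref{lem:projection} to $s/u$. For fixed $u$ take $A=1/u$. Since $\sum\kappa_{k_i}\geq\kappa_k$, a unit section with at least $k$ components has $\|\pr_Ws\|^2\geq(\kappa_k-\epsilon)u^2$ for one of $O(n^k)$ subspaces $W$ of bounded dimension. If $\kappa_ku^2>1$, this is impossible for small $\epsilon$. If $\kappa_ku^2<1$, then (\ref{eqn:beta}) gives the upper bound in theorem \ref{theo:volume}.

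For $u=u_N\rightarrow0$ and any fixed $A$, the lemma together with (\ref{eqn:sup}) and (\ref{eqn:beta}) gives
$$V_N(k,u)\leq Cn\,e^{-(n-1)A^2u^2/4}+\sum_{k_1+\cdots+k_r=k}(Cn)^r\exp\Big(-nu^2\Big(\sum_i\kappa_{k_i}-\epsilon-o(1)\Big)\Big).$$
Taking $A$ large and $\epsilon$ small gives the upper bound in theorem \ref{theo:low}.

\emph{Lower bounds.} We use the barrier method of \cite{ns}, with peak sections as in \cite{gw}. Fix a partition of $k$ and regular polynomials $P_i$ with $b_0(\Omega_{P_i})=k_i$. By lemma \ref{lem:regular}, $\lambda=\sum\|P_i\|^2$ can be made as close to $\sum\kappa_{k_i}$ as we wish. For fixed $u$ we take $r=1$ and $\lambda u^2<1$, and we put $\beta=\infty$. It suffices in both cases to prove
\begin{equation}\label{eqn:lower}
V_N(k,u)\geq c\,n^r\big(1-(\lambda+o(1))u^2\big)^n.
\end{equation}

Choose $\eta\in(0,1/3)$ with $(1-\eta)^2(1-3\eta)^2\beta>1$, and then $R$ such that $|P_i|e^{-|z|^2/2}\leq\eta$ for $|z|\geq R$. Fix disjoint closed balls $U_1,\dots,U_r$ in $M$. For $x_i\in U_i$ put
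$$v=\sum\PS_{x_i}P_i,\qquad B_i=\{x_i+z/\sqrt N:\ |z|<R\}.$$
By corollary \ref{cor:peak}, uniformly in $\mathbf x$, we have $\|v\|^2\rightarrow\lambda$, $\RR_{x_i}v\rightarrow P_i$, and $F_v\leq\eta+o(1)$ outside $\bigcup B_i$.

Write $s=\xi v+(1-|\xi|^2\|v\|^2)^{1/2}s'$. Then $s'$ is uniform in the unit sphere of $v^\perp$ and independent of $\xi$. For a small fixed $\delta>0$ let $E_{\mathbf x}$ be the event that
$$u\leq|\xi|\leq(1+\delta)u,\qquad\max F_{s'}\leq(1-3\eta)u,\qquad\max_i\max_{|z|\leq2R}|\RR_{x_i}s'|\leq\delta u.$$
On this event $F_s<u$ outside $\bigcup B_i$. On $B_i$ the rescaled function $F_s^2/u^2$ is within $O(\delta)+o(1)$ of $|P_i|^2e^{-|z|^2}$ in $C^1$. So $\{F_s>u\}$ has exactly $k_i$ components in $B_i$, and no others.

Since $nu^2\rightarrow\infty$, the first condition has probability $(1-o(1))(1-\|v\|^2u^2)^n$. The second fails with probability $o(1)$, by (\ref{eqn:sup}) and the choice of $\eta$. The mean of $|\RR_{x_i}s'(z)|^2$ is $O(1/n)$ for $|z|\leq3R$, so by the mean value inequality and Markov's inequality the third fails with probability $O(1/(n\delta^2u^2))=o(1)$.

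Finally, each $U_i$ contains at least $cn$ centers whose balls $B_i$ are disjoint. The corresponding events $E_{\mathbf x}$ are disjoint, because the excursion set determines $\mathbf x$. Summing over them gives (\ref{eqn:lower}).
\end{proof}

\section{Critical Levels}\label{sec:levels}

We now prove theorems \ref{theo:tame} and \ref{theo:constants}. Many components are obtained by breaking up a circle of maxima. A similar use of a harmonic perturbation of a degenerate maximum appears in \cite{gg}.

\begin{lem}\label{lem:ring}
Let $f$ be a polynomial with $\psi_f\leq0$. Suppose that on $\{\psi_f=0\}$ the coordinate $z_1$ never vanishes and takes every argument. Then $\kappa_k\leq\|f\|^2$ for all $k$.
\end{lem}
\begin{proof}
For small $\epsilon>0$, the excursion set of $f\cdot(1+\epsilon z_1^k)$ lies near $\{\psi_f=0\}$. It contains the points of $\{\psi_f=0\}$ at which $z_1^k>0$, and no point at which $z_1^k\leq0$. So it has at least $k$ components. Let $\epsilon\rightarrow0$.
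\end{proof}

In each dimension we prove theorem \ref{theo:tame} first. We may then use the following consequence of it.

\begin{lem}\label{lem:compact}
Suppose that $\|f_j\|^2\leq\kappa_*$ and $b_0(\Omega_{f_j})\rightarrow\infty$. After passing to a subsequence and to equivalent functions, $f_j\rightarrow f_*$ in norm.
\end{lem}
\begin{proof}
Normalized reproducing kernels at distant points are almost orthogonal, and $\kappa_*<3$. So $\Omega_{f_j}$ cannot contain three points whose mutual distances tend to infinity. Along a subsequence, $\Omega_{f_j}$ therefore lies in one ball, or in two disjoint balls, of fixed radius. After a translation, the number of components in a fixed ball tends to infinity. A weak limit $f$ is not tame, by lemma \ref{lem:count}(a). So it is equivalent to $f_*$. Then $\|f\|\geq\limsup\|f_j\|$, and the convergence holds in norm.
\end{proof}

\subsection{Riemann Surfaces}
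Let $m=1$.

\begin{proof}[Proof of theorem \ref{theo:tame} for $m=1$]
Since $\psi_{f_*}=1+\log|z|^2-|z|^2$, lemma \ref{lem:ring} gives $\kappa_k\leq e$.

By lemma \ref{lem:hessian} the Hessian at a critical point always has a negative eigenvalue. So if $f$ is not tame, $Z_f$ has an accumulation point. The ridge function there vanishes identically, and $Z_f$ contains an arc. On this arc the meromorphic function $S=f'/f$ equals $\bar z$. Thus $S$ is a Schwarz function, and we use the classical reflection identity \cite{da}. With $S^*(w)=\overline{S(\bar w)}$, we have $S^*(S(z))=z$ on the arc, hence wherever $f\neq0$. So $S$ takes each finite value at most once, and by Picard's theorem it is a M\"obius map.

If $S$ were affine, the equation $S(z)=\bar z$ would hold on a whole line. Then $\psi_f$ would vanish on that line, which is impossible. So after a translation $f=cz^\nu e^{bz}$, with $\nu$ a positive integer. The equation $\nu+bz=|z|^2$ has at most two solutions unless $b=0$. Hence $f=cz^\nu$, and $\psi_f=0$ on $|z|^2=\nu$. This gives $\|f\|^2=\nu!\,e^\nu/\nu^\nu$, which exceeds $e$ unless $\nu=1$.
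\end{proof}

To prove theorem \ref{theo:constants}(a) we study functions
$$f=\sqrt e\,z(1+p),\qquad p=\sum_{j\geq0}p_jz^j,\qquad p_0\in\R,$$
for which $\sigma^2=\|zp\|^2=\sum(j+1)!\,|p_j|^2$ is small. We have
\begin{equation}\label{eqn:norm}
\|f\|^2=e(1+2p_0+\sigma^2),\qquad|p(z)|\leq\sigma e^{|z|^2/2}.
\end{equation}
Let $R\geq1$, and suppose that $\mu=\max_{|z|\leq2R}|p|$ is less than a small absolute constant. Put $q=\log(1+p)$ and
$$\Psi(r,\zeta)=1+2\log r-r^2+q(r\zeta)+q^*(r/\zeta).$$
For real $r$ and $|\zeta|=1$ this is $\psi_f(r\zeta)$. For $1/R\leq|\zeta|\leq R$ the last two terms are holomorphic and $O(\mu)$ in $|r|<2$, while the other terms equal $-2(r-1)^2+O(|r-1|^3)$. By Rouch\'e's theorem $\Psi(\cdot,\zeta)$ has a unique critical point in $|r-1|\leq1/2$. The critical value $G(\zeta)$ is holomorphic, and
\begin{equation}\label{eqn:ridge}
G(\zeta)=q(\zeta)+q^*(1/\zeta)+\tfrac18\big(\zeta p'(\zeta)+\zeta^{-1}(p^*)'(1/\zeta)\big)^2+O(\mu^3).
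\end{equation}
In particular $G(\zeta)=p(\zeta)+p^*(1/\zeta)+O(\mu^2)$. The implied constants are absolute. For small $\sigma$ the set $\Omega_f$ lies in $1/2<|z|<3/2$, where $\psi_f$ is concave along rays. So the components of $\Omega_f$ correspond to those of $\{G>0\}$ on the unit circle.

\begin{proof}[Proof of theorem \ref{theo:constants}(a)]
\emph{Lower bound for $e-\kappa_k$.} Let $k$ be large, let $\delta=k^{-1/4}$, and let $\mathsf T_{2k}$ be the Chebyshev polynomial. Put
$$T(\theta)=-2\delta^{2k}\,\mathsf T_{2k}\Big(\frac{\sin(\theta/2)}\delta\Big)=-\prod_{i=1}^k(c_i-2\cos\theta)=\sum_{|j|\leq k}t_je^{ij\theta}.$$
Here $2-4\delta^2\leq c_i\leq2$, and $T$ takes the values $-2k^{-k/2}$ and $2k^{-k/2}$ alternately at $2k+1$ points, beginning with the negative one. Replacing $\theta$ by $\theta+\pi$ and comparing coefficients with $(2+2\cos\theta)^k$, we get
$$|t_j|\leq\binom{2k}{k+j},\qquad|t_k|=1,\qquad-t_0\geq(1-2\delta^2)^k\binom{2k}k=4^ke^{O(\sqrt k)}.$$
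Let $P=t_0+2\sum_{j\geq1}t_jz^j$, so that $\Re P(e^{i\theta})=T(\theta)$. Since $(k+1)!/(k+1-i)!\geq(k/e)^i$ for $0\leq i\leq k$,
$$k!\leq\|zP\|^2\leq4\sum_{i=0}^k\binom{2k}i^2(k+1-i)!\leq4(k+1)!\sum_{i\geq0}\frac{(4ek)^i}{i!^2}=k!\,e^{O(\sqrt k)}.$$
Take $p=\epsilon P$ with $\epsilon=|t_0|/\|zP\|^2\leq4^k/k!$, and take $R=1$. Then $\sigma\leq4^k/\sqrt{k!}$ and $\mu\leq2\cdot8^k\epsilon$. By (\ref{eqn:ridge}),
$$G(e^{i\theta})=2\epsilon\big(T(\theta)+O(256^k/k!)\big).$$
The error is $o(k^{-k/2})$, so $\Omega_f$ has at least $k$ components. By (\ref{eqn:norm}),
$$e-\kappa_k\geq e-\|f\|^2=\frac{e\,t_0^2}{\|zP\|^2}=\frac{16^k}{k!}e^{O(\sqrt k)}.$$
Since $\kappa_k$ is nondecreasing, this also shows that $\kappa_k<e$ for every $k$.

\emph{Upper bound for $e-\kappa_k$.} Let $\|f\|^2<e$ and $b_0(\Omega_f)\geq k$. By lemma \ref{lem:compact} we may assume that $\|f-f_*\|=o(1)$ as $k\rightarrow\infty$, uniformly in $f$. Then $f$ has a zero near $0$. After a small translation and a change of phase, $f$ has the form above with $\sigma=o(1)$. By (\ref{eqn:norm}), $\sigma^2<-2p_0$. By (\ref{eqn:ridge}) and the inequality $j^2\leq(j+1)!$, the mean of $G$ on the unit circle is
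$$2\log(1+p_0)+\frac14\sum j^2|p_j|^2+O(\sigma^3)\leq2p_0+\frac{\sigma^2}2\leq p_0<0.$$

On the other hand, $G$ has at least $2k$ zeros $\zeta_1,\dots,\zeta_{2k}$ on the circle, counted with multiplicity. The modulus of $\zeta^{-k}\prod(\zeta-\zeta_i)$ is at most $4^k$ on $|\zeta|=1$, and at least $(R-1)^{2k}/R^k$ on $|\zeta|=R^{\pm1}$. Divide $G$ by this function and apply the maximum principle. For every $R>1$ for which $\mu$ is small, we obtain
\begin{equation}\label{eqn:zeros}
\frac{\sigma^2}2<|p_0|\leq\Big(\frac{4R}{(R-1)^2}\Big)^k\max_{1/R\leq|\zeta|\leq R}|G|.
\end{equation}

First fix $R$ with $4R/(R-1)^2\leq e^{-5}$. The maximum is $O(\sigma)$, so $\sigma=O(e^{-5k})$. We can now take $R=\sqrt k$, since $\mu\leq\sigma e^{2k}$ is small and $\mu^2\leq\sigma$. For this $R$ the maximum is $O(\sigma e^{k/2})$, and (\ref{eqn:zeros}) gives $|p_0|/\sigma\leq4^k(e/k)^{k/2}e^{O(\sqrt k)}$. By Stirling's formula,
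$$1-\frac{\|f\|^2}e=2|p_0|-\sigma^2\leq\frac{p_0^2}{\sigma^2}\leq\frac{16^k}{k!}e^{O(\sqrt k)}.\qedhere$$
\end{proof}

\subsection{Higher Dimension}
The reflection identity is no longer available, and we exclude circles of critical points by a topological argument. The next three results hold for all $m\geq1$. The first is an analogue of the regularity condition for distance functions of Grove and Shiohama \cite{gs}. It allows us to decrease the norm of $f$ while raising all the critical points on the zero level.

\begin{lem}\label{lem:direction}
If $1<\|f\|^2\leq2$, there is $v\in\F$ such that $\Re\langle v,f\rangle<0$ and $\Re(v/f)>0$ on $Z_f$.
\end{lem}
\begin{proof}
For $a\in Z_f$ let $e_a(z)=e^{z\cdot\bar a}/\overline{f(a)}$. This is a unit vector, and $\langle v,e_a\rangle=v(a)/f(a)$. The vectors $\int e_a\,d\mu(a)$, where $\mu$ is a finite nonnegative measure on $Z_f$, form a convex cone. It is closed, because $Z_f$ is compact and pairing with $f$ gives the mass of $\mu$. If $f$ is not in the cone, the Hahn--Banach theorem gives $v_0$ with $\Re\langle v_0,f\rangle<0\leq\Re\langle v_0,e_a\rangle$ for all $a$. Then $v=v_0+\epsilon f$ works for small $\epsilon>0$.

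Suppose instead that $f=\int e_a\,d\mu(a)$. The mass of $\mu$ is $\|f\|^2$. If $\mu$ were a point mass we would get $\|f\|=\|f\|^2$, which is excluded. Define $A:L^2(\mu)\rightarrow\F$ by $A\phi=\int\phi(a)e_a\,d\mu(a)$. The operator $A^*A$ is nonnegative, its trace is $\int\|e_a\|^2d\mu=\|f\|^2\leq2$, and
$$A^*A\phi=(A\phi)/f\qquad\text{on }Z_f.$$
Now $A1=f$ and $A\bar a_i=\partial_if$. At a critical point $a$ we have $\partial_if(a)/f(a)=\bar a_i$. So the functions $1,\bar a_1,\dots,\bar a_m$ are all fixed by $A^*A$, and they span a space of dimension at least two. The bound on the trace forces $A^*A$ to be a projection of rank two.

Any finitely many of the $e_a$ are linearly independent, and those with $a$ in the support of $\mu$ lie in the closure of the range of $A$. So the support consists of exactly two points $a,b$. Then $A^*A$ is the identity, and $\langle e_a,e_b\rangle=0$. This is impossible, since $e^{b\cdot\bar a}\neq0$.
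\end{proof}

For $q=0,1$ let
$$\lambda_q=\inf\{\|f\|^2:\ \tilde H_q(\Omega_f)\neq0\},$$
where $\tilde H$ is reduced homology. Thus $\lambda_0=\kappa_2$.

\begin{lem}\label{lem:descent}
Let $f_j\rightarrow f$ weakly, with $\tilde H_q(\Omega_{f_j})\neq0$, $\|f_j\|^2\rightarrow\lambda$ and $\limsup\|f_j-f\|<1$. Suppose that $1<\|f\|^2\leq2$, and that the Hessian of $\psi_f$ has at most $q$ nonnegative eigenvalues at each point of $Z_f$. Then $\lambda_q<\lambda$.
\end{lem}
\begin{proof}
Take $v$ from lemma \ref{lem:direction}. Choose $C$ so large that $2\Re(v/f)+C|\nabla\psi_f|^2>0$ on the compact set $\Sigma=\{\psi_f=0\}$. Let $\Phi^t$ be the flow of a compactly supported vector field that equals $C\nabla\psi_f$ near $\Sigma$, and put
$$\psi_{j,t}=\psi_{f_j+tv}\circ\Phi^t.$$
As $j\rightarrow\infty$ and $t\rightarrow0$, the sets $\{\psi_{j,t}\geq0\}$ stay bounded. The zeros of $\psi_{j,t}$ accumulate only on $\Sigma$, and those that are critical points accumulate only on $Z_f$. So there are $t_0,c>0$ such that, for all large $j$ and $|t|\leq t_0$:
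\begin{itemize}
\item $\partial_t\psi_{j,t}>0$ at every zero of $\psi_{j,t}$;
\item at every zero which is a critical point, the Hessian of $\psi_{j,t}$ has at most $q$ nonnegative eigenvalues;
\item $\|f_j+tv\|^2\leq\|f_j\|^2-ct$ if $t\geq0$.
\end{itemize}

Fix such a $j$. By the first property the sets $\Omega^t=\{\psi_{j,t}>0\}$ increase with $t$, and the equation $\psi_{j,\tau(z)}(z)=0$ defines a smooth proper function
$$\tau:\{\psi_{j,-t_0}<0<\psi_{j,t_0}\}\rightarrow(-t_0,t_0).$$
For $|t|<t_0$ we have $\Omega^t=\{\psi_{j,-t_0}\geq0\}\cup\{\tau<t\}$. At a critical point of $\tau$ its Hessian is $-D^2\psi_{j,t}/\partial_t\psi_{j,t}$, which has at most $q$ nonpositive eigenvalues.

A cycle that represents a nonzero class in $\tilde H_q(\Omega^0)$ lies in $\Omega^{t_1}$ for some regular value $t_1<0$ of $\tau$, and its class is nonzero there too. Choose a regular value $t_2\in(t_0/2,t_0)$. A small perturbation of $\tau$ between these two levels is a Morse function whose indices are at most $q$. Hence, up to homotopy, $\Omega^{t_2}$ is obtained from $\Omega^{t_1}$ by attaching cells of dimension at most $q$. This is injective on $\tilde H_q$. So $\tilde H_q(\Omega_{f_j+t_2v})\neq0$, and $\lambda_q\leq\|f_j\|^2-ct_0/2$. Let $j\rightarrow\infty$.
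\end{proof}

\begin{cor}\label{cor:homology}
We have $\lambda_0\geq3/2$ and $\lambda_1\geq2$.
\end{cor}
\begin{proof}
Suppose that $\lambda_q<(3+q)/2$. Take a minimizing sequence $f_j$, translated so that $0\in\Omega_{f_j}$, with a weak limit $f$. Then $1\leq|f(0)|^2\leq\|f\|^2\leq\lambda_q$, and $\|f_j-f\|^2\rightarrow\lambda_q-\|f\|^2<1$. By lemma \ref{lem:hessian} the Hessian has at most $q$ nonnegative eigenvalues on $Z_f$. If $\|f\|>1$, lemma \ref{lem:descent} gives $\lambda_q<\lambda_q$. If $\|f\|=1$, then $f$ is constant and $\psi_f=-|z|^2$. For large $j$ the set $\Omega_{f_j}$ then lies in a fixed ball on which $\psi_{f_j}$ is concave. So $\Omega_{f_j}$ is convex, which is again a contradiction.
\end{proof}

With (\ref{eqn:small}) this proves $\kappa_2=3/2$, and hence the first sentence of theorem \ref{theo:constants}. From now on $m\geq2$.

\begin{proof}[Proof of theorem \ref{theo:tame} for $m\geq2$]
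For $a>1$ let $f=a^{-1}e^{1-1/a}(1+az_1z_2)$. The inequality $|1+az_1z_2|\leq1+a|z|^2/2$ shows that $\psi_f\leq0$, with equality exactly on the circle
$$|z_1|^2=1-1/a,\qquad z_2=\bar z_1,\qquad z_3=\cdots=z_m=0.$$
Since $\|f\|^2\rightarrow2$ as $a\rightarrow1$, lemma \ref{lem:ring} gives $\kappa_k\leq2$.

Now let $\|f\|^2\leq2$, and suppose that $f$ is not equivalent to $f_*$. By lemma \ref{lem:hessian}, including its equality case, the Hessian has at most one nonnegative eigenvalue at each $a\in Z_f$. If the ridge function at $a$ is not identically zero, $a$ is isolated in $Z_f$. Otherwise both $Z_f$ and $\{\psi_f\geq0\}$ coincide near $a$ with the ridge. So the non-isolated points of $Z_f$ form a compact one-dimensional manifold without boundary.

If $f$ is not tame, this manifold contains a circle $\gamma$, and $\psi_f<0$ on the boundary of a small tubular neighborhood of $\gamma$. Also $\|f\|>1$, since otherwise $Z_f$ has at most one point. Put $f_j=(1+1/j)f$. For large $j$, the component of $\Omega_{f_j}$ that contains $\gamma$ lies in the tubular neighborhood, so $H_1(\Omega_{f_j})\neq0$. Lemma \ref{lem:descent} gives $\lambda_1<\|f\|^2\leq2$, contrary to corollary \ref{cor:homology}.
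\end{proof}

Lemma \ref{lem:compact} now shows that $\kappa_k\rightarrow2$. To see that the limit is reached, we magnify the degenerate maximum of $\psi_{f_*}$.

\begin{proof}[Proof of theorem \ref{theo:constants}(b)]
Suppose that $\kappa_k<2$ for all $k$. By lemma \ref{lem:compact} there are $f_j\rightarrow f_*$ with $\|f_j\|^2<2$ and $b_0(\Omega_{f_j})\rightarrow\infty$. Since $\psi_{f_*}<0$ except at $0$, the sets $\Omega_{f_j}$ shrink to $0$.

Take a box at $0$ with $t=(\Re z_1,\Re z_2)$. By symmetry the ridge of $\psi_{f_*}$ is $y=0$, and its ridge function is
$$g(t)=2\log(1+|t|^2/2)-|t|^2=-\tfrac14|t|^4+O(|t|^6).$$
By the holomorphic implicit function theorem, the ridge functions $g_j$ of $\psi_{f_j}$ extend to a fixed neighborhood of $0$ in $\C^2$ and converge uniformly there. Each component of $\{g_j>0\}$ contains a critical point. Let $p_j$ be one of these points, and put
$$\epsilon_j=\max\big(|D^2g_j(p_j)|^{1/2},\ |D^3g_j(p_j)|\big)\rightarrow0.$$
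For real $t$ in a small fixed disc and large $j$, Taylor's formula gives
$$t\cdot\nabla g_j(p_j+t)\leq C\epsilon_j^2|t|^2+C\epsilon_j|t|^3-\tfrac12|t|^4.$$
So all the critical points in $\{g_j>0\}$ lie within $C'\epsilon_j$ of $p_j$. In particular $\epsilon_j>0$. Along a subsequence,
$$G_j(t)=\epsilon_j^{-4}\big(g_j(p_j+\epsilon_jt)-g_j(p_j)\big)\rightarrow P(t)=P_2(t)+P_3(t)-\tfrac14(t_1^2+t_2^2)^2$$
locally uniformly on $\C^2$. Here $P_2,P_3$ are real forms of degrees $2,3$, not both zero.

The number of real critical points of $G_j$ in $|t|\leq C'$ tends to infinity. Near an isolated complex critical point of $P$, the number of critical points of $G_j$ is at most the multiplicity of that point. So some real critical point $t_0$ of $P$ lies on an irreducible complex curve $\{Q=0\}$ of critical points. Then $Q^2$ divides $P-P(t_0)$. If $Q$ is linear, its leading form is a multiple of $t_1\pm it_2$, and the square of the conjugate polynomial is another factor. Whether $Q$ is linear or quadratic, we get $P=P(t_0)-\frac14S^2$, where $S(t_0)=0$ and $S$ has leading form $t_1^2+t_2^2$. Since $S^2$ and this leading form are real, $S$ is real. Hence
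$$P(t)=P(t_0)-\tfrac14\big(|t-a|^2-\rho\big)^2,\qquad a\in\R^2,\quad\rho\geq0.$$

If $\rho=0$, then $a$ is the only real critical point. So $a=0$ and $P_2=P_3=0$, which is excluded. Thus $\rho>0$, and $a$ is a nondegenerate local minimum of $P$. It persists for $G_j$. So $g_j$ has a critical point at which $D^2g_j\geq\frac\rho2\epsilon_j^2I$, and at which $g_j\geq-C\epsilon_j^4$ because $g_j(p_j)>0$.

The corresponding point of the ridge is a critical point of $\psi_{f_j}$. On the tangent plane of the ridge, which has bounded slope, the Hessian of $\psi_{f_j}$ is given by $D^2g_j$. So this Hessian has two eigenvalues that are at least $2c\epsilon_j^2$, for some fixed $c>0$. By lemma \ref{lem:hessian},
$$\|f_j\|^2\geq e^{-C\epsilon_j^4}\big(1+(1+c\epsilon_j^2)^2\big)>2$$
for large $j$. This contradiction shows that some $\kappa_k$ is at least $2$. Since the sequence $\kappa_k$ is nondecreasing and bounded by $2$, it equals $2$ from then on.
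\end{proof}

\end{document}
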